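# Hopping-asymmetry threshold for pair superfluidity of two-component Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We establish rigorous asymmetry thresholds for the pair superfluid of an attractive Bose-Bose mixture on the cubic lattice, at strong coupling and at zero and finite temperature. The results hold in the thermodynamic limit, for particle-hole symmetric Bose-Hubbard models with only single-particle hopping and on-site interactions. For a truncated soft-core mixture, an explicit hopping ratio separates pair long-range order from checkerboard order, up to a relative error $O(t^2/U^2)$. For hard-core bosons at filling $n=1$, pair order survives for $|t_b-t_d|\le ct^2/U$, and checkerboard order is present for $|t_b-t_d|\ge Ct^2/U$. Single-particle correlations decay exponentially throughout.

## I. Introduction

Bose-Bose mixtures in optical lattices [1] can support ordered phases that are driven entirely by virtual tunneling. For attractive inter-species interaction the main example is the pair superfluid (PSF), in which pairs of unlike atoms condense while neither species does [2]. A particle-hole transformation relates it, for hard-core bosons, to the super-counterfluid of a repulsive mixture [3].

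Li, He and Hofstetter [4] used bosonic dynamical mean-field theory to conclude that the PSF is stable when the two species hop with different amplitudes. Second-order perturbation theory gives an XXZ model in which pair order competes with a checkerboard solid [3,5]. For hard-core bosons with equal hopping the two orders are degenerate at second order. Higher-order calculations [5,6] and quantum Monte Carlo simulations [7] then favor the planar order.

These calculations are approximate or limited to finite systems. Long-range order has been proved for the XXZ model itself and for one species of hard-core bosons [8–11]. Those proofs do not apply to the mixture, because the pair-hopping term on which they rest is absent from its Hamiltonian. Strong-coupling order in the fermionic Hubbard model is treated in the recent preprint [12], which we do not use.

Here we prove that the PSF persists for asymmetric hopping, and we locate the asymmetry at which checkerboard order takes over the nearest-neighbor correlations and becomes long-ranged. There are two main ingredients. The first is an infrared bound for composite operators, with the asymptotically sharp superexchange constant. The second is a cancellation argument showing that ring exchange selects the PSF in the hard-core mixture. Both models that we treat are particle-hole symmetric. The untruncated soft-core model of Ref. [4] is not, and it is not covered.

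Section II defines the model and derives the infrared bound. Section III states and proves the phase diagram. Section IV is a summary.

## II. Model and method

Let $\Lambda=(\mathbb Z/L\mathbb Z)^3$ with $L$ even and large, and let $M$ be odd. On each site, species $\nu=b,d$ has levels $m_\nu\in\{-M/2,\dots,M/2\}$. The operator $b$ lowers $m_b$ with matrix element 1 and annihilates the lowest level, and likewise for $d$. The Hamiltonian is

$$H=H_0-K,\qquad K=\sum_{e}(t_bK_e^b+t_dK^d_e),\qquad H_0=\sum_xh_x,\tag{1}$$

where $K^b_e=b_x^\dagger b_y+\text{h.c.}$ on the nearest-neighbor bond $e=\langle xy\rangle$, and

$$h=\frac U2(m_b-m_d)^2+\sum_\nu\frac{U_\nu-U}{2}\Big(m_\nu^2-\frac14\Big).$$

Up to a constant, $h=\frac12U_bm_b^2+\frac12U_dm_d^2-Um_bm_d$. We take $t_b,t_d>0$ and $U_b,U_d>U>0$, the stable regime of Ref. [4].

For $M=1$, Eq. (1) is exactly the hard-core Bose-Hubbard model, with $n_\nu=m_\nu+\frac12$, $U_{bd}=-U$ and $\langle n_b\rangle=\langle n_d\rangle=\frac12$. The $U_\nu$ then drop out, and we set $U_\nu=\infty$ in the formulas below. For $M\ge3$ it is the soft-core model at large half-integer filling, with the factors $\sqrt n$ absorbed into the hopping and the number fluctuations truncated.

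We write

$$t=\tfrac12(t_b+t_d),\qquad s=\tfrac12(t_b-t_d),\qquad \epsilon=t/U .$$

Throughout, $\epsilon$ is small and $T=1/\beta\le t\epsilon$. Constants $c,C$ may change from line to line and depend only on $M$ and $U_\nu/U$, unless a further dependence is indicated. All estimates are uniform in $T$, so they extend to the ground state, defined by $T\to0$ at fixed $L$.

The paired states $|{\uparrow}\rangle=|\frac12,\frac12\rangle$ and $|{\downarrow}\rangle=|{-\frac12},-\frac12\rangle$ have $h=0$. All other states have $h\ge cU$, and $q_x$ denotes the projector onto them. Let $S^1,S^2,S^3$ be spin-$\frac12$ operators on the paired states and zero on the others. For a set $X$ of sites put $P_X=\prod_{x\in X}(1-q_x)$ and $Q_X=1-P_X$. The superexchange constants are

$$J=\frac{4t_bt_d}{U},\qquad J_z=2\sum_\nu t_\nu^2\Big(\frac1U-\frac2{U_\nu}+\frac1{2U_\nu-U}\Big).\tag{2}$$

Since $U_\nu>U$, we have $ct\epsilon\le J_z\le Ct\epsilon$.

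Finally, let $A(\tau)=e^{\tau H}Ae^{-\tau H}$, $\chi(A,B)=\int_0^\beta\langle A(\tau)B\rangle d\tau$ and $\chi(A)=\chi(A^\dagger,A)$. Fourier transforms are $A_k=|\Lambda|^{-1/2}\sum_xe^{ikx}A_x$, and $\gamma_k=\frac13\sum_i\cos k_i$.

### A. Strong-coupling estimates

Every Gibbs state of a Hamiltonian $G$ satisfies the energy-entropy inequality [13]

$$\beta\langle A^\dagger[G,A]\rangle\ge\langle A^\dagger A\rangle\ln\big(\langle A^\dagger A\rangle/\langle AA^\dagger\rangle\big).$$

Take $G=H_0+V$ and $A=|{\downarrow}\rangle\langle\sigma|_x$, where $\sigma$ is an excited basis state. With $p=\langle A^\dagger A\rangle$ this gives

$$cUp\le\langle A^\dagger[V,A]\rangle+Tp\ln(1/p).\tag{3}$$

**Lemma 1.** *If the hopping amplitudes depend on the bond and lie in $[0,t']$, with $t'\ge t$, then $\langle q_x\rangle\le C(t'/U)^2$.*

*Proof.* By the Schwarz inequality, the right side of (3) is at most $(Ct'+T)\sqrt p$. Sum over $\sigma$. ∎

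**Lemma 2.** *There is a unitary $\mathcal U$, commuting with the lattice symmetries and both particle numbers, such that*

$$\tilde H=\mathcal UH\mathcal U^\dagger=\text{const}+H_0+\sum_{\langle xy\rangle}\big[J_zS^3_xS^3_y-J(S^1_xS^1_y+S^2_xS^2_y)\big]+\sum_XW_X+\sum_XR_X .$$

*Here $W_X=Q_XW_XQ_X$ has bounded range and norm at most $Ct$, and $\sum_{X\ni x}|X|^2\|R_X\|\le Ct\epsilon^3$. On-site operators obey $\|\mathcal U^\dagger A\,\mathcal U-A\|\le C\epsilon\|A\|$. In the Gibbs state of $\tilde H$, the mean of $q_x$ is $\tilde q\le C\epsilon^3$.*

*Proof.* We use the local Schrieffer-Wolff construction [14], $\mathcal U=e^{\mathcal S_1+\mathcal S_2+\mathcal S_3}$, with $\mathcal S_j$ of order $\epsilon^j$. For each term $G_X$ arising at order $j$, include $H_{0,X}^{-1}Q_XG_XP_X-\text{h.c.}$ in $\mathcal S_j$, where $H_{0,X}=\sum_{x\in X}h_x$. This cancels the off-diagonal blocks of $G_X$. The blocks $Q_XG_XQ_X$ form $W$. The commutator series converges geometrically for small $\epsilon$, and its tail from order four on is $R$.

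Each hop changes the parity of $m_b-m_d$ at both ends of its bond. The lattice is bipartite, so $P_XG_XP_X=0$ at odd orders. At second order both hops must use the same bond. Pair hopping has intermediate energy $U$. The diagonal energy is $-\sum_\nu2t_\nu^2/U_\nu$ for parallel spins and $-\sum_\nu t_\nu^2[U^{-1}+(2U_\nu-U)^{-1}]$ for antiparallel spins. This gives (2), plus a multiple of $P_e=1-Q_e$ that we absorb into the constant and $W$.

Now apply (3) to $\tilde H$. Its first term on the right is at most $Ct\tilde q+Ct\epsilon^3\sqrt{\tilde q}$. For the second, use $p\ln(1/p)\le py+e^{-y}$ with $y=cU/2T$. The result is $\tilde q\le C\epsilon^8+Ce^{-cU/2T}\le C\epsilon^3$. ∎

### B. Infrared bound for composite operators

**Proposition 3.** *Let $\eta>0$, and let $\epsilon$ be small depending on $\eta$. There are translation-covariant Hermitian operators $\Phi^1_x,\Phi^3_x$ with $\langle(\Phi^r_x-S^r_x)^2\rangle\le C_\eta\epsilon^2$ and*

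$$\chi(\Phi^1_k)\le\frac{1+\eta}{6J(1-\gamma_k)},\qquad\chi(\Phi^3_k)\le\frac{1+\eta}{6J_z(1+\gamma_k)}.\tag{4}$$

*Proof. Step 1: unitaries on the bonds.* Put $a_1=\sqrt{t_b/2}\,(b+b^\dagger)$ and $a_2=i\sqrt{t_b/2}\,(b-b^\dagger)$, and define $a_3,a_4$ in the same way from $d$. Then $K=\sum_{\langle xy\rangle}\sum_\alpha a_\alpha^xa_\alpha^y$.

Let $\delta=\beta/n$. Attach independent standard Gaussian variables $\xi_e^{\alpha j}$, $1\le j\le n$, to each bond, and define the single-site trace

$$F_x=\operatorname{tr}\prod_{j=1}^ne^{-\delta h}\Big(1+\sqrt\delta\sum_{e\ni x}\sum_\alpha\xi_e^{\alpha j}a_\alpha\Big).$$

Then

$$Z_n:=\mathbb E\prod_xF_x=\operatorname{Tr}\big[e^{-\delta H_0}(1+\delta K+O(\delta^2))\big]^n\ \longrightarrow\ Z=\operatorname{Tr}e^{-\beta H}.$$

The polynomial $F_x$ is symmetric in its six bonds. It is also real, because the antiunitary map $m_\nu\to-m_\nu$ commutes with $h$ and with all $a_\alpha$.

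Let $\mathcal V$ be the finite-dimensional Hilbert space of polynomials of degree at most $n+4$ in the variables of one bond, with the Gaussian inner product. Then $Z_n$ is the contraction of the tensors $F_x\in\mathcal V^{\otimes6}$ along the bonds. Given unitaries $u_e$ on $\mathcal V$, define $Z_n[u]$ by using the pairing $\mathbb E[f\cdot u_eg]$ on the oriented bond $e=(x,y)$. We claim that

$$|Z_n[u]|\le Z_n .\tag{5}$$

This follows from the usual reflection argument [8,15]. Cut the torus into halves by two planes that bisect bonds. The Schwarz inequality gives $|Z_n[u]|^2\le Z_n[u^L]\,Z_n[u^R]$. Here $u^L$ equals $u$ on the left half, its complex-conjugate mirror image on the right half, and the identity on the cut bonds; $u^R$ is defined similarly.

Consider all assignments from the finite set formed by $1$ and the $u_e,\bar u_e,u_e^T,u_e^\dagger$. Among the maximizers of $|Z_n[\cdot]|$, choose one with the fewest nontrivial bonds. If it has a nontrivial bond, cut through that bond. Both reflected assignments are again maximizers, and one has fewer nontrivial bonds. This contradiction proves (5).

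*Step 2: squeezing.* Write $i=(\alpha,j)$ and $\partial_i=\partial/\partial\xi^i$, so that $[\partial_i,\partial_{i'}^\dagger]=\delta_{ii'}$. For a complex symmetric matrix $\Gamma$ let $B=\sum\Gamma_{ii'}\partial_i\partial_{i'}$. Choose $u_e=\exp[\varphi_e(B-B^\dagger)]$ with real $\varphi_e$, the generator being compressed to $\mathcal V$. The compression has no effect through second order in $\varphi$. We have

$$(B-B^\dagger)^2=B^2+B^{\dagger2}-2B^\dagger B-2\|\Gamma\|_2^2-4\sum(\bar\Gamma\Gamma)_{ii'}\partial^\dagger_i\partial_{i'} .$$

On the bond $(x,y)$, the derivative $\partial_i$ inserts $\sqrt\delta\,a_\alpha$ at site $y$ and time $j\delta$. Its adjoint $\partial_i^\dagger$ makes the same insertion at $x$.

Take $\Gamma_{ii'}=\delta\,\Gamma_{\alpha\alpha'}(j\delta-j'\delta)$, with a bounded, piecewise continuous kernel on the time circle. By (5), the second-order term of $\operatorname{Re}Z_n[u]$ is nonpositive. Let $n\to\infty$ at fixed $L$ and $\beta$. The Riemann sums converge, coincident times contribute nothing, and we obtain

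$$\operatorname{Re}\Big\langle\mathcal T\Big[\sum_e\varphi_e(O_y-O'_x)\Big]^2\Big\rangle\le\sum_e\varphi_e^2\Big(2\|\Gamma\|_2^2+Ct\sum_{\alpha\alpha'}\iint|(\bar\Gamma\Gamma)_{\alpha\alpha'}|\Big).\tag{6}$$

Here $\mathcal T$ is time ordering,

$$O_x=\sum_{\alpha\alpha'}\iint\Gamma_{\alpha\alpha'}(\tau-\tau')\,a^x_\alpha(\tau)a^x_{\alpha'}(\tau')\,d\tau\,d\tau',$$

and $O'$ has the kernel $\bar\Gamma$. In the last term of (6) we used Hölder's trace inequality, by which a time-ordered correlation is at most the product of the operator norms.

*Step 3: the kernels.* Fix $w$ with $Uw$ large, depending on $\eta$. For $|u|\le w$ put

$$f_0(u)=e^{-U|u|/2},\qquad f_\nu(u)=f_0(u)-e^{-(U_\nu-U/2)|u|},$$

and let these functions vanish otherwise. Write $\rho_0=\int f_0^2$ and $\rho_\nu=\int f_\nu^2$.

For the pair field take $\Gamma_{13}=\Gamma_{31}=-\Gamma_{24}=-\Gamma_{42}=f_0$. Then $O'=O$. Under time ordering, $O=N_1\int_0^\beta\Phi^1(\tau)d\tau$ with $N_1=4\sqrt{t_bt_d}\,\rho_0$ and

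$$\Phi^1=\frac1{2\rho_0}\int du\,f_0(u)\,\mathcal T\big[b(\tfrac u2)d(-\tfrac u2)+b^\dagger(\tfrac u2)d^\dagger(-\tfrac u2)\big].$$

For the density take $\Gamma_{12}=-\Gamma_{21}=-it_b\operatorname{sgn}(u)f_b$ and $\Gamma_{34}=-\Gamma_{43}=-it_d\operatorname{sgn}(u)f_d$. Then $O'=-O$, and $O=N_3\int_0^\beta\Phi^3(\tau)d\tau$ with $N_3=2\sum_\nu t_\nu^2\rho_\nu$ and

$$\Phi^3=\frac2{N_3}\sum_{\nu=b,d}t_\nu^2\int_0^wdu\,f_\nu(u)\big[\nu^\dagger(\tfrac u2)\nu(-\tfrac u2)-\nu(\tfrac u2)\nu^\dagger(-\tfrac u2)\big].$$

Both operators are Hermitian. Let $\Phi^{r,0}$ be the on-site operator obtained by evolving with $H_0$ in place of $H$. The normalizations are chosen so that $P\Phi^{r,0}P=S^r$.

The ratio $2\|\Gamma\|_2^2/(\beta N_r^2)$ equals $1/(2t_bt_d\rho_0)$ for $r=1$ and $1/\sum_\nu t_\nu^2\rho_\nu$ for $r=3$. As $Uw\to\infty$ these tend to $1/J$ and $1/J_z$. The last term in (6) is at most $C\epsilon\|\Gamma\|_2^2$.

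*Step 4: contact terms.* Let $A$ be an on-site operator and $|u|\le2w$. Expand $A(u)$ in the hopping, in the interaction picture of $H_0$. Order $j$ contains at most $6^jj!$ nested commutators, integrated over a simplex of volume at most $(2w)^j/j!$. It is therefore supported within distance $j$ and has norm at most $C_\eta(C_\eta\epsilon)^j\|A\|$. In particular $\|\Phi^r-\Phi^{r,0}\|\le C_\eta\epsilon$.

Now compare the four-point function in $\langle\mathcal TO_xO_y\rangle$ with $\langle\mathcal T\Phi_x(\tau)\Phi_y(\tau')\rangle$. They coincide when the centers $\tau,\tau'$ are more than $w$ apart. Otherwise they differ by a reordering of operators at $x$ and $y$, which costs at most $C_\eta e^{-|x-y|}$. Hence

$$\frac{\langle\mathcal TO_xO_y\rangle}{\beta N_r^2}=\chi(\Phi^r_x,\Phi^r_y)+r_{xy},\qquad\sum_y|r_{xy}|\le\frac{C_\eta}{U}.$$

Use (6) with $\varphi_e=v_y\mp v_x$, for $v_x=\cos kx$ and for $v_x=\sin kx$. The upper sign is for $r=1$. In each case

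$$\sum_e\varphi_e(O_y\mp O_x)=6(1\mp\gamma_k)\sum_xv_xO_x,\qquad\sum_e\varphi_e^2=6(1\mp\gamma_k)\sum_xv_x^2 .$$

This gives (4), because the error $C_\eta/U$ is smaller than the right side of (4) by a factor of order $\epsilon^2$.

Finally we remove the off-diagonal part $q\Phi^{r,0}P+\text{h.c.}$ It equals $[h,A]$ for an anti-Hermitian on-site operator $A$ with $\|A\|\le C_\eta/U$. Replace $\Phi^r_x$ by $\Phi^r_x-[H,A_x]$. The identity $\chi([H,A],B)=\langle[B,A]\rangle$ and the locality just proved show that $\chi$ changes by at most $C_\eta/U$, so (4) is retained. The new operator equals $S^r+q\Phi^{r,0}q$ up to a term of norm $C_\eta\epsilon$. Lemma 1 completes the proof. ∎

## III. Results

We measure pair order and checkerboard order by

$$\Pi=\liminf_{L\to\infty}\frac1{|\Lambda|^2}\sum_{x,y}\langle b_x^\dagger d_x^\dagger b_yd_y\rangle,\qquad\Sigma=\liminf_{L\to\infty}\frac1{|\Lambda|^2}\sum_{x,y}(-1)^{|x-y|}\langle m_xm_y\rangle,$$

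where $m=(m_b+m_d)/2$.

**Theorem 1.** *Fix $M$, $U_b/U$ and $U_d/U$. There are $c,C>0$ such that the following hold for $t\le cU$ and $0\le T\le ct^2/U$.*

*(a) Neither species condenses: $0\le\langle b_x^\dagger b_y\rangle,\langle d_x^\dagger d_y\rangle\le C(Ct/U)^{|x-y|}$, with $Ct/U\le\frac12$.*

*(b) If $J-J_z\ge Ct^4/U^3$, then $\Pi\ge1/50$.*

*(c) If $J_z-J\ge Ct^4/U^3$, then $\Sigma\ge1/100$.*

For $M\ge3$ and $U_b=U_d=uU$, the condition $J>J_z$ reads

$$\frac{t_b}{t_d}+\frac{t_d}{t_b}<\frac{u(2u-1)}{(u-1)^2}.$$

At the interaction ratios $u=2$ and $u=12$ used in Ref. [4], the threshold hopping ratios of this model are $3+2\sqrt2\approx5.83$ and approximately $1.69$.

For hard-core bosons $J_z-J=2(t_b-t_d)^2/U\ge0$, so part (b) never applies. Pair order is then decided at fourth order.

**Theorem 2.** *Let $M=1$. There are $c,C>0$ such that, for $t\le cU$ and $0\le T\le ct^2/U$,*

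$$|t_b-t_d|\le c\,t^2/U\ \Longrightarrow\ \Pi\ge\tfrac1{50},\qquad|t_b-t_d|\ge C\,t^2/U\ \Longrightarrow\ \Sigma\ge\tfrac1{100}.$$

The second implication is Theorem 1(c). The first is proved in Sec. III C.

### A. Absence of single-particle order

We prove Theorem 1(a) by the world-line argument of Ref. [10], which Grover recently developed for the Hubbard model [16].

Expand $\operatorname{Tr}(e^{-\beta H}b_x^\dagger b_y)$ in the hopping, in the occupation basis, for $x\ne y$. All weights are nonnegative. Call a site odd when $m_b-m_d$ is odd; its energy is then at least $U/2$. Each hop and each source flips the parity of the sites it touches. The odd time segments, joined at the hops, therefore form closed loops and one open path from $y$ to $x$. This path has $j\ge|x-y|$ hops and $j+1$ segments.

Fix the path, together with the states before, on and after each segment. Delete its hops and replace the state on each segment by $|{\downarrow}\rangle$. What remains is a history contributing to a time-ordered trace with $2(j+1)$ matrix units inserted. By positivity and Hölder's inequality, these histories have total weight at most $Z$.

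The removed weight is at most $(2t)^j\prod_ie^{-U|u_i|/2}$, where the $u_i$ are the signed lengths of the segments. The first $j$ lengths are free variables, and the last is fixed up to orientation. There are at most $6^j$ routes and $C^{j+1}$ choices of states. Thus

$$\langle b_x^\dagger b_y\rangle\le\sum_{j\ge|x-y|}C^{j+1}(48t/U)^j,$$

and the same holds for $d$. ∎

### B. Pair superfluid and checkerboard solid on the cubic lattice

Let $D^r_x=\mathcal U^\dagger S^r_x\,\mathcal U$. For neighboring sites put

$$g_\perp=\langle D^1_xD^1_y\rangle=\langle D^2_xD^2_y\rangle,\qquad g_z=-\langle D^3_xD^3_y\rangle .$$

These are the spin correlations in the Gibbs state of $\tilde H$. The next lemma adapts the sum rule of Kennedy, Lieb and Shastry [9].

**Lemma 4.** *There is $\eta>0$ such that the following hold when $\epsilon$ and $T/(t\epsilon)$ are small.*

*(i) If $J_z\le(1+\eta)J$, and $g_\perp\ge g_z-\eta$ for all large $L$, then $\Pi\ge1/50$.*

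*(ii) If $J\le J_z$, and $g_z\ge g_\perp-\eta$ for all large $L$, then $\Sigma\ge1/100$.*

*Proof.* Apply the variational principle for $\tilde H$, with the product state polarized along axis 1 and with the checkerboard state. The entropy per site is bounded, $H_0\ge0$, and $|\langle W_X\rangle|\le Ct\tilde q$. Therefore

$$2Jg_\perp+J_zg_z\ge\tfrac14\max(J,J_z)-C(T+t\epsilon^3).$$

In case (i) this gives $g_\perp\ge\frac1{12}-C\eta$. In case (ii) it gives $g_z\ge\frac1{12}-C\eta$.

Let $\mathcal C(B)=\langle[B^\dagger,[H,B]]\rangle$. The spin operators commute with $H_0$ and with every $q_x$. Lemma 2 thus gives

$$\mathcal C(D^1_k)\le6\big[Jg_\perp+J_zg_z+\gamma_k(Jg_z+J_zg_\perp)\big]+Ct\epsilon^3,$$

$$\mathcal C(D^3_k)\le12Jg_\perp(1-\gamma_k)+Ct\epsilon^3 .$$

In case (i), for $\gamma_k\ge0$, it follows that

$$\mathcal C(D^1_k)\le12J\big[g_\perp(1+\gamma_k)+C\eta\big].\tag{7}$$

In case (ii), $\mathcal C(D^3_k)\le12J_z[g_z(1-\gamma_k)+C\eta]$. The two cases are now identical after the shift $k\to k+(\pi,\pi,\pi)$, so we treat (i).

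Put $(A,B)=\frac12\langle A^\dagger B+BA^\dagger\rangle$. We need a two-operator form of the Falk-Bruch bound [8,11]:

$$|(A,B)|\le\tfrac12\sqrt{\chi(A)\,\mathcal C(B)}+\sqrt{T\chi(A)\,(B,B)}.\tag{8}$$

To prove it, use an eigenbasis of $H$ with Gibbs weights $p_m$, and let $l_{mn}$ be the logarithmic mean of $p_m$ and $p_n$. The forms $(\cdot,\cdot)$, $\chi$ and $\mathcal C$ have weights $\frac12(p_m+p_n)$, $\beta l_{mn}$ and $\beta l_{mn}(E_m-E_n)^2$. Moreover,

$$l_{mn}\le\tfrac12(p_m+p_n)\le l_{mn}+\tfrac12\beta l_{mn}|E_m-E_n| .$$

The Schwarz inequality now gives (8).

Let $G_k=(D^1_k,D^1_k)\ge0$. Its average over $k$ is at most $\frac14$, and

$$g_\perp=\frac1{|\Lambda|}\sum_k\gamma_kG_k\le\frac{G_0}{|\Lambda|}+\frac1{|\Lambda|}\sum_{k\ne0}(\gamma_k)_+G_k .$$

Write $G_k=(\Phi^1_k,D^1_k)+(D^1_k-\Phi^1_k,D^1_k)$. By Parseval's identity and Proposition 3, the modulus of the second term averages to at most $C_\eta\epsilon$. For the first term use (8), (4) and (7). Since $1/(1-\gamma_k)$ is integrable in three dimensions, the thermal part averages to at most $C\sqrt{T/J}$. For large $L$ we obtain

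$$\frac{G_0}{|\Lambda|}\ge g_\perp-I\sqrt{\frac{g_\perp}2}-C\sqrt\eta,\qquad I=\int\frac{d^3k}{(2\pi)^3}(\gamma_k)_+\sqrt{\frac{1+\gamma_k}{1-\gamma_k}} .$$

The integral is tabulated in Ref. [11], $I=0.3499$, and we only use $I<0.351$. The function $g-0.351\sqrt{g/2}$ is increasing for $g\ge0.02$ and exceeds $0.0116$ at $g=\frac1{12}$. For small $\eta$, therefore, $G_0/|\Lambda|\ge0.011$.

Replacing $D$ by $S$ changes this quantity by $O(\epsilon)$. In the occupation basis both $e^{-\beta H}$ and $bd-S^-$ have nonnegative entries. Together with number conservation, this gives

$$\sum_{x,y}\langle b^\dagger_xd^\dagger_xb_yd_y\rangle\ge\sum_{x,y}\langle S^+_xS^-_y\rangle=2\Big\langle\Big(\sum_xS^1_x\Big)^2\Big\rangle+O(|\Lambda|),$$

which proves (i). In case (ii), replacing $S^3$ by $m$ costs only $O(\epsilon)$, by Lemma 1. ∎

*Proof of Theorem 1(b,c).* Rotate the paired doublet about axis 1, by $\pi/2$ on even sites and by $-\pi/2$ on odd sites. On each bond this exchanges $S^2_xS^2_y$ with $-S^3_xS^3_y$. It preserves $H_0$, every $q_x$ and the entropy. It therefore cannot lower the energy of the Gibbs state of $\tilde H$. By Lemma 2,

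$$(J_z-J)(g_z-g_\perp)\ge-Ct\epsilon^3 .$$

If $|J-J_z|\ge Ct\epsilon^3/\eta$, the corresponding hypothesis of Lemma 4 holds. ∎

### C. Hard-core mixture

Let $M=1$ and $|s|\le c_0t\epsilon$. Then $J_z/J=1+O(\epsilon^2)$. By Lemma 4 it suffices to prove $g_\perp\ge g_z-C\eta$ for an arbitrarily small $\eta$, with $c_0$ and $\epsilon$ small depending on $\eta$. We show that at $s=0$ a small bias toward checkerboard order gains almost no free energy. We then show that the asymmetry is too weak to change this.

*Step 1: a second sign-free basis.* Introduce two "colors"

$$|1\rangle=\frac{|{\uparrow}\rangle+|{\downarrow}\rangle}{\sqrt2},\qquad|2\rangle=i\,\frac{|{\uparrow}\rangle-|{\downarrow}\rangle}{\sqrt2},$$

as in the loop representations of quantum magnets [17]. Let $|b\rangle$ and $|d\rangle$ be the singly occupied states. Since $|{\uparrow},{\downarrow}\rangle+|{\downarrow},{\uparrow}\rangle=|1,1\rangle+|2,2\rangle$,

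$$K^b_e+K^d_e=\big(|b,d\rangle+|d,b\rangle\big)\big(\langle1,1|+\langle2,2|\big)+\sum_{\nu=b,d}\ \sum_{\alpha=1,2}|\nu,\alpha\rangle\langle\alpha,\nu|+\text{h.c.}\tag{9}$$

At $s=0$ all histories thus have nonnegative weights in this basis too. The color swap on a bond is

$$\mathsf X=|1,2\rangle\langle2,1|+\text{h.c.}=2(S^2_xS^2_y+S^3_xS^3_y),$$

so $\langle\mathsf X\rangle=2(g_\perp-g_z)+O(\epsilon)$. We must prove $\langle\mathsf X\rangle\ge-C\eta$.

Fix $\ell\ge\eta^{-2}$. Let the cluster $\Omega$ consist of $x=(0,0,0)$, $y=(1,0,0)$ and $z_j=(j-1,1,0)$ for $1\le j\le\ell$. Let $\mathsf X_\Omega$ be $\mathsf X$ on $\langle xy\rangle$ times the projector onto configurations in which all $z_j$ are paired and their colors do not strictly alternate.

The Gibbs state conserves particle number, for any $s$. Each of the two alternating color states therefore has probability at most $\max_j\binom\ell j2^{-\ell}\le\ell^{-1/2}$. With Lemma 1,

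$$|\langle\mathsf X\rangle-\langle\mathsf X_\Omega\rangle|\le2\eta+C\ell\epsilon^2 .\tag{10}$$

*Step 2: ring exchange generates the swap.* Let $H_\Omega$ be the $s=0$ Hamiltonian of the isolated cluster. Let $\vartheta\le1$ be a constant, fixed in Step 3. Choose $\theta$ so that $n=\beta/\theta$ is an integer and $\vartheta/2\le\theta t\epsilon\le\vartheta$. We claim that, entrywise in the color basis,

$$e^{-\theta H_\Omega}\ge\kappa\,\mathsf X_\Omega,\qquad\kappa=c_1\epsilon^2,\tag{11}$$

where $c_1>0$ depends only on $\ell$ and $\vartheta$.

By (9), two hops can recolor any two neighbors of equal color. Take the first equal-color pair on the line $z_1,\dots,z_\ell$ and give it the color of its predecessor. Repeat until $z_1$ and $z_2$ have the same color $\alpha$.

Suppose that $x$ has color $\alpha$ and $y$ has the other color. Break the pair on $z_1z_2$ into $b,d$. Move $b$ from $z_1$ to $x$ and then to $y$. Recombine it with $d$ on $yz_2$, in color $\alpha$. These four hops swap the colors of $x$ and $y$ and leave $z_1,z_2$ unchanged. The other case is the time reverse. Finally, undo the recolorings.

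This uses at most $2\ell$ moves, and within each move the energy is $U$. Give each move its own time slot of length $\theta'=\theta/2\ell$, which exceeds $2/U$ for small $\epsilon$. A recoloring has weight at least $c\,t^2\theta'/U$, and the ring move has weight at least $c\,t^4\theta'/U^3$. Idle time has weight 1. This proves (11).

*Step 3: cancellation.* Choose a family $\mathcal P$ of at least $c|\Lambda|/\ell$ translates of $\Omega$, such that no bond touches two of them. Put $\lambda=\kappa/\theta\ge c_1t\epsilon^3$. Let $H^{\rm sym}$ be the Hamiltonian at $s=0$, with partition function $Z_0$, and let $Z_\lambda$ be the partition function of $H^{\rm sym}+\lambda\sum_{\Omega\in\mathcal P}\mathsf X_\Omega$. We show that

$$\ln Z_\lambda\le\ln Z_0+\beta\lambda|\mathcal P|(\kappa+\eta).\tag{12}$$

For Hermitian $A,B$ one has $\operatorname{Tr}e^{A+B}\le\operatorname{Tr}(e^{A/n}e^{B/n})^n$ [18]. The spectrum of $\mathsf X_\Omega$ is $\{0,\pm1\}$, so $e^{-\kappa\mathsf X_\Omega}\le e^{\kappa^2}(1-\kappa\mathsf X_\Omega)$. Hence

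$$Z_\lambda\le e^{\kappa^2n|\mathcal P|}Z',\qquad Z'=\operatorname{Tr}\Big[e^{-\theta H^{\rm sym}}\prod_\Omega(1-\kappa\mathsf X_\Omega)\Big]^n .$$

Expand $Z'$ in histories. A block is a cluster together with one of the $n$ time windows. Each block either has no insertion or begins with an insertion $-\kappa\mathsf X_\Omega$. Call an insertion quiet if no hop touches its cluster during the window, and noisy otherwise.

Fix the set $\mathcal N$ of blocks with noisy insertions and the histories in those blocks. Fix also the states just before the start of each window, and all hops on bonds that do not lie inside a cluster. The remaining sum factorizes over the other blocks.

If a quiet insertion is possible in such a block, no hop enters it. Its factor is then a matrix element of $e^{-\theta H_\Omega}-\kappa\mathsf X_\Omega$. By (11), this lies between zero and the factor without insertion. Consequently

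$$Z'\le\sum_{\mathcal N}\kappa^{|\mathcal N|}Z_{\mathcal N},$$

where $Z_{\mathcal N}$ is the weight of the histories with noisy insertions $\mathsf X_\Omega$ in $\mathcal N$ and no other insertion.

For $\zeta>1$, a block with $j\ge1$ hops satisfies $1\le\zeta^{j-1}$. Let $H_i$ be $H^{\rm sym}$ with the hopping multiplied by $\zeta$ on the bonds that touch the $N_i$ noisy clusters of window $i$. Hölder's inequality gives

$$Z_{\mathcal N}\le\zeta^{-|\mathcal N|}\prod_{i=1}^n\big(\operatorname{Tr}e^{-\beta H_i}\big)^{1/n}.$$

Interpolate linearly from $H^{\rm sym}$ to $H_i$. Since $P_eK^\nu_eP_e=0$, Lemma 1 gives $|\langle K^\nu_e\rangle|\le C\zeta\epsilon$ along the interpolation. Therefore $\operatorname{Tr}e^{-\beta H_i}\le Z_0\exp(C\beta\ell\zeta^2t\epsilon N_i)$, and

$$Z_{\mathcal N}\le Z_0\big(\zeta^{-1}e^{C\ell\zeta^2\vartheta}\big)^{|\mathcal N|}.$$

Choose $\zeta=e/\eta$ and $\vartheta=1/(C\ell\zeta^2)$. The bracket then equals $\eta$, so $Z'\le Z_0(1+\kappa\eta)^{n|\mathcal P|}$. This proves (12).

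*Step 4: asymmetric hopping.* We have $H=H^{\rm sym}-sY$, where $Y=\sum_eY_e$ and $Y_e=K^b_e-K^d_e$. In the Gibbs state of $H$,

$$|\langle Y_e\rangle|\le C(\epsilon^2+|s|/U).\tag{13}$$

To see this, write $Y_e=A+A^\dagger+Q_eY_eQ_e$ with $A=Q_eY_eP_e$. The last term has mean $O(\epsilon^2)$ by Lemma 1. Since $[H_0,A]=UA$, stationarity of the Gibbs state gives

$$U\langle A+A^\dagger\rangle=\langle[K,A-A^\dagger]\rangle=t\langle A_0\rangle+s\langle A_1\rangle .$$

Here $A_0$ and $A_1$ are bounded operators supported on a set $X$ of twelve sites. Exchanging the two species reverses the sign of $A_0$ and fixes every paired state. Thus $P_XA_0P_X=0$, and $|\langle A_0\rangle|\le C\langle Q_X\rangle^{1/2}\le C\epsilon$. This proves (13).

At $s=0$ the mean of $Y$ vanishes by symmetry, so convexity gives $Z\ge Z_0$. The Peierls-Bogoliubov inequality gives

$$\ln Z_\lambda\ge\ln Z-\beta\big(s\langle Y\rangle+\lambda|\mathcal P|\langle\mathsf X_\Omega\rangle\big).$$

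Combining this with (12) and (13), we find

$$\langle\mathsf X_\Omega\rangle\ge-\kappa-\eta-\frac{C\ell\,|s|(\epsilon^2+|s|/U)}{c_1t\epsilon^3}.$$

For $|s|\le c_0t\epsilon$ with $c_0\le1$, the last term is at most $C\ell c_0/c_1$ in modulus. We have fixed $\ell$, $\vartheta$ and $c_1$ in terms of $\eta$. Now take $c_0$ and then $\epsilon$ small. With (10) we obtain $\langle\mathsf X\rangle\ge-C\eta$, which completes the proof of Theorem 2. ∎

## IV. Summary

We have proved that an attractive Bose-Bose mixture on the cubic lattice can be a pair superfluid with unequal hopping amplitudes, at all temperatures below a constant times $t^2/U$. For the truncated soft-core mixture, pair order holds on one side of the line $J=J_z$ and checkerboard order on the other, outside a strip of width $O(t^4/U^3)$. For hard-core bosons at $n=1$, pair order survives a hopping difference $ct^2/U$, and a difference $Ct^2/U$ already produces checkerboard order. The transformation $m_d\to-m_d$ gives the same statements for the super-counterfluid and the $z$-Néel phase of the repulsive mixture.

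Several questions remain open. The constants are not optimized. We prove the presence of each order in its region, but we do not exclude coexistence with the other. The method needs particle-hole symmetry, so it does not reach the untruncated soft-core model at $n=1$, the harmonic trap or population imbalance, all of which are studied numerically in Ref. [4]. Two-dimensional lattices are also not covered.

## References

[1] J. Catani, L. De Sarlo, G. Barontini, F. Minardi and M. Inguscio, Phys. Rev. A **77**, 011603(R) (2008).

[2] A. Kuklov, N. Prokof'ev and B. Svistunov, Phys. Rev. Lett. **92**, 030403 (2004); **92**, 050402 (2004).

[3] A. B. Kuklov and B. V. Svistunov, Phys. Rev. Lett. **90**, 100401 (2003).

[4] Y. Li, L. He and W. Hofstetter, *Anisotropic pair-superfluidity of trapped two-component Bose gases*, arXiv:1203.4262.

[5] E. Altman, W. Hofstetter, E. Demler and M. D. Lukin, New J. Phys. **5**, 113 (2003).

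[6] S. Powell, *Magnetic phases and transitions of the two-species Bose-Hubbard model*, arXiv:0902.1993.

[7] Ş. G. Söyler, B. Capogrosso-Sansone, N. V. Prokof'ev and B. V. Svistunov, New J. Phys. **11**, 073036 (2009); B. Capogrosso-Sansone, Ş. G. Söyler, N. V. Prokof'ev and B. V. Svistunov, arXiv:0912.1865.

[8] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).

[9] T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988); K. Kubo and T. Kishi, Phys. Rev. Lett. **61**, 2585 (1988).

[10] M. Aizenman, E. H. Lieb, R. Seiringer, J. P. Solovej and J. Yngvason, Phys. Rev. A **70**, 023612 (2004).

[11] J. E. Björnberg and D. Ueltschi, *Reflection positivity and infrared bounds for quantum spin systems*, arXiv:2204.12896. The integral $I$ is denoted $\tilde I^{(3)}$ there.

[12] *Néel order at strong coupling in the half-filled Hubbard model*, arXiv:2612.23527.

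[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer), Theorem 5.3.15.

[14] N. Datta, R. Fernández, J. Fröhlich and L. Rey-Bellet, Helv. Phys. Acta **69**, 752 (1996); S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[15] J. Fröhlich, R. Israel, E. H. Lieb and B. Simon, Commun. Math. Phys. **62**, 1 (1978).

[16] T. Grover, *Rigorous lower bound on the Mott gap in the Hubbard model on arbitrary graphs*, arXiv:2612.19847.

[17] D. Ueltschi, J. Math. Phys. **54**, 083301 (2013).

[18] H. Araki, Lett. Math. Phys. **19**, 167 (1990).
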